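\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newcommand{\XX}{\mathsf X}
\renewcommand{\AA}{\mathsf A}
\newcommand{\DD}{\mathsf D}
\newcommand{\gG}{\mathcal G}
\newcommand{\hH}{\mathcal H}
\newcommand{\GG}{\mathbb G}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\begin{document}

\title[A short proof of optimality]{A short proof of optimality for dynamic programs with rewards unbounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Stachurski showed that many dynamic programs with rewards unbounded
below can be solved by iterating a contraction on continuation values. We give
a simpler proof of their theorem. One inequality delivers both the contraction
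property and the characterization of optimal policies. Beyond elementary
integration, the only result used is Banach's fixed point theorem. The proof
also closes two gaps in the original argument, concerning completeness and
measurability.
\end{abstract}

\maketitle

\section{Introduction}

The utility functions most often used in economics diverge to $-\infty$ as
consumption falls to zero. The Bellman operator then fails to preserve bounded
functions, which puts the problem outside the theory of \citet{blackwell}.
\citet[Theorem~3.1]{ms} found a remedy. Under mild conditions, the operator $S$
that updates expected continuation values is a contraction, and the policies
that are greedy for its fixed point $g^*$ are exactly the optimal ones.

In their proof, the link between $g^*$ and optimality takes three steps. The
fixed point is first transferred to the ordinary Bellman operator, using three
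auxiliary operators, four auxiliary function spaces and a proposition from
\citet{deconstructed}. The Bellman inequality is then unrolled along the state
process and its terminal term is estimated. Finally, a principle of optimality
is imported from the same companion paper.

This paper proves the theorem without leaving the space of continuation
values. The first and third steps disappear. The second is replaced by a
further use of the inequality that makes $S$ a contraction, which yields
\begin{equation*}
    v_\sigma(x)
    \;\leq\; r(x,\sigma(x)) + g^*(x,\sigma(x))
    \;\leq\; \sup_{a} \{ r(x,a) + g^*(x,a) \}.
\end{equation*}
Here $r$ is the reward and $v_\sigma$ is the lifetime value of an arbitrary
policy $\sigma$. Both inequalities are equalities when $\sigma$ is greedy, and
every optimality claim can be read off from this fact.

The tools are classical. The inequality in question combines the monotonicity
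and discounting conditions of \citet{blackwell}, in the weighted form of
\citet{wessels} and \citet{boyd}. Evaluating a policy by iterating its own
operator goes back to \citet{blackwell} and \citet{denardo}, and the version of
that operator acting on continuation values appears in \citet{deconstructed}.
The closest antecedent of our method is \citet[Section~3]{bertsekas}, who
compares finite horizon iterates in models where only some policies are well
behaved. Our contribution is to show that this comparison, made on
continuation values, reduces the theorem of Ma and Stachurski to a few lines.

Among later papers, \citet{mst} restate the theorem under the name Q-transform
and extend it to risk-sensitive preferences; the step-by-step comparison above
refers to the 2019 proof. \citet[Theorem~3.3]{psy} obtain similar conclusions
under much more general discounting. They require every policy operator to
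preserve a space of functions that are bounded, possibly after reweighting.
This fails in the problems considered here.

Section~\ref{s:ex} explains the idea in a savings model. Section~\ref{s:gf}
states the theorem, and Section~\ref{s:app} applies it to that model. The proof
is in the appendix.

\section{Example Application}
\label{s:ex}

A household with wealth $w \geq 0$ saves $s \in [0,w]$, receives utility
$u(w-s)$ and starts the next period with wealth $w' = Rs + y'$. Here $R > 0$,
income $y' \geq 0$ is {\sc iid}, and the discount factor is $\beta \in (0,1)$.
Let $u(c) = c^{1-\gamma}/(1-\gamma)$ with $\gamma > 1$ and $u(0) = -\infty$,
and suppose that $\EE\, u(y') > -\infty$. If $g(s)$ is a guess of the
continuation value of saving $s$, the updated guess is
\begin{equation*}
    Sg(s) = \beta\, \EE \sup_{0 \leq s' \leq w'} \{ u(w' - s') + g(s') \}.
\end{equation*}
The function $Sg$ is bounded whenever $g$ is, because $u \leq 0$ and $s' = 0$ is
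always available. If the household must instead follow a savings rule
$\sigma$, the update is
\begin{equation*}
    S_\sigma g(s) = \beta\, \EE \{ u(w' - \sigma(w')) + g(\sigma(w')) \}.
\end{equation*}

The textbook route to optimality treats every $S_\sigma$ as a contraction. That
route is closed, since the rule $\sigma(w) = w$ gives
$S_\sigma g \equiv -\infty$.\footnote{This rule has lifetime value $-\infty$. It
therefore also violates a standing assumption behind the results that
\citet{ms} import from \citet{deconstructed}, namely that every policy has a
real-valued value function.}
But much less is needed. An arbitrary policy only has to be bounded from above,
and for this the inequality $S_\sigma g \leq Sg$ suffices. A lower bound is
required only when $\sigma$ is greedy for the fixed point $g^*$ of $S$. In that
case $g^*$ is already a fixed point of $S_\sigma$, and discounting pulls the
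iterates of $S_\sigma$ toward it.

\section{General Formulation}
\label{s:gf}

\subsection{Theory}

We work in the setting of \citet{ms}. States and actions lie in nonempty
measurable spaces $\XX$ and $\AA$. The actions available at $x$ form a nonempty
set $\Gamma(x)$, and $\DD := \{(x,a) : a \in \Gamma(x)\}$ carries the trace of
the product $\sigma$-algebra. The reward $r \colon \DD \to [-\infty, \infty)$ is
measurable and the discount factor is $\beta \in (0,1)$. The next state $x'$ is
drawn from a stochastic kernel $Q(x,a,\cdot)$, with expectation $\EE_{x,a}$. Put
$\bar r(x) := \sup_{a \in \Gamma(x)} r(x,a)$ and fix a measurable weight
$\kappa \colon \XX \to [1,\infty)$.

\begin{assumption}
\label{a:w}
For some $d \geq 0$ and some $\alpha > 0$ with $\alpha\beta < 1$,
\begin{equation*}
    \bar r(x) \leq d\, \kappa(x)
    \quad \text{and} \quad
    \EE_{x,a}\, \kappa(x') \leq \alpha\, \kappa(x)
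    \qquad \text{on } \DD.
\end{equation*}
\end{assumption}

A \emph{feasible policy} is a measurable selection $\sigma$ of $\Gamma$. The set
$\Sigma$ of such policies is taken to be nonempty. Let $\{x_t\}$ be the Markov
chain with $x_0 = x$ and $x_{t+1} \sim Q(x_t, \sigma(x_t), \cdot)$, and set
\begin{equation}
\label{eq:v}
    v_\sigma(x) := \sum_{t=0}^\infty \beta^t\, \EE_x\, r(x_t, \sigma(x_t)),
    \qquad
    v^*(x) := \sup_{\sigma \in \Sigma} v_\sigma(x).
\end{equation}
The series converges in $[-\infty,\infty)$, since its $t$-th term is at most
$d (\alpha\beta)^t \kappa(x)$. We call $\sigma$ \emph{optimal} when
$v_\sigma = v^*$.

Let $\hH$ consist of all $g \colon \DD \to \RR$ that are bounded below and
satisfy
\begin{equation*}
    \|g\|_\kappa := \sup_{(x,a) \in \DD} \frac{|g(x,a)|}{\kappa(x)} < \infty,
\end{equation*}
and let $\gG$ consist of the measurable elements of $\hH$. A policy
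$\sigma \in \Sigma$ is \emph{$g$-greedy} when $\sigma(x)$ maximizes
$r(x,\cdot) + g(x,\cdot)$ over $\Gamma(x)$ at every $x$.
Define\footnote{A supremum over actions need not be measurable. Following
\citet{bs}, for any $f \colon \XX \to [-\infty,\infty)$ with $f/\kappa$ bounded
above, we read $\EE_{x,a} f(x')$ as the infimum of
$\int \phi(x')\, Q(x,a,\mathrm{d}x')$ over integrable $\phi \geq f$. This is the
usual integral when $f$ is measurable. For other $f$ we use only two properties,
both immediate from the definition: the expectation is monotone in $f$, and
adding an integrable function to $f$ adds its integral.}
\begin{equation*}
    \ell(x,a) := \EE_{x,a}\, \bar r(x'),
    \qquad
    Sg(x,a) := \beta\, \EE_{x,a} \sup_{a' \in \Gamma(x')} \{ r(x',a') + g(x',a') \}.
\end{equation*}

The original theorem tacitly adopts the convention that
\begin{equation}
\tag{M}
\label{eq:m}
    Sg \text{ is measurable for every } g \in \gG.
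\end{equation}
We state the theorem under this convention, and add a last sentence covering
the case where it fails.

\begin{theorem}[Ma and Stachurski]
\label{t:main}
Let Assumption~\ref{a:w} hold and let $\inf \ell > -\infty$. Under
\eqref{eq:m}, the following are true.
\begin{enumerate}
    \item $S$ maps $\gG$ into itself and is a contraction of modulus
        $\alpha\beta$ for $\|\cdot\|_\kappa$.
    \item Exactly one $g^* \in \gG$ satisfies $Sg^* = g^*$.
    \item $\|S^k g - g^*\|_\kappa \leq (\alpha\beta)^k \|g - g^*\|_\kappa$ for
        all $g \in \gG$ and $k \geq 0$.
    \item Let $\GG$ be a nonempty closed subset of $\gG$ with
        $S\GG \subset \GG$, each element of which has a greedy policy. Then
        \begin{enumerate}
            \item $g^* \in \GG$, and
            \begin{equation*}
                \qquad\quad
                g^*(x,a) = \beta\, \EE_{x,a} v^*(x'),
                \quad
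                v^*(x) = \max_{a \in \Gamma(x)} \{ r(x,a) + g^*(x,a) \};
            \end{equation*}
            \item there is an optimal policy;
            \item the optimal policies are precisely the $g^*$-greedy policies.
        \end{enumerate}
\end{enumerate}
Without \eqref{eq:m}, claims (1)--(3) hold with $\hH$ in place of $\gG$, and
claim (4) holds unchanged.
\end{theorem}

\subsection{Measurability and Completeness}

Two observations explain the form of the statement and of the proof. Neither
is used in the proof itself.

First, \eqref{eq:m} is part of what claim~(1) asserts, so it excludes no case in
which the original statement is true. It cannot be deduced from the other
hypotheses. To see this, take $\XX = \AA = \Gamma(x) = [0,1]$, $x' = x$ and
$\kappa \equiv 1$. Let $r$ be the indicator of a Borel subset of the square
whose projection $E$ on $\XX$ is not Borel. Assumption~\ref{a:w} holds with
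$d = \alpha = 1$, and $\ell \geq 0$. Yet
$S0(x,a) = \beta\, \mathbf 1_E(x)$ is not Borel measurable.

Second, \citet{ms} apply Banach's theorem on $\gG$, but $\gG$ is incomplete
whenever $\kappa$ is unbounded. Indeed, the functions
$g_n := -\min\{\sqrt\kappa, n\}$ lie in $\gG$ and satisfy
$\|g_n + \sqrt\kappa\|_\kappa \leq 1/n$, while $-\sqrt\kappa$ is not bounded
below. We apply Banach's theorem instead to functions that share a fixed lower
bound.

\section{Application: Optimal Savings (Continued)}
\label{s:app}

In the model of Section~\ref{s:ex}, Assumption~\ref{a:w} holds with
$\kappa \equiv 1$, $d = 0$ and $\alpha = 1$. Also,
$\ell(w,s) = \EE\, u(Rs + y') \geq \EE\, u(y') > -\infty$. Let $\GG$ be the set of
bounded continuous functions of $s$ alone, which is closed in $\gG$.

Fix $g \in \GG$. The function $\exp\{u(w-s) + g(s)\}$ is real-valued and
continuous on $\DD$. Applying Berge's maximum theorem to it shows that
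$h(w) := \max_{0 \leq s \leq w} \{u(w-s) + g(s)\}$ is continuous into
$[-\infty,\infty)$, and that the set of maximizers is nonempty, compact and
upper hemicontinuous in $w$. The largest maximizer is therefore upper
semicontinuous, hence measurable, and so is a $g$-greedy policy. Moreover,
\begin{equation*}
    u(y') - \|g\|_\kappa \leq h(Rs + y') \leq \|g\|_\kappa,
\end{equation*}
so $Sg \in \GG$ by dominated convergence. Thus claim~(4) of
Theorem~\ref{t:main} applies, with no need to check \eqref{eq:m}.

\section{Appendix}

Write $\lambda := \alpha\beta$. For $\sigma \in \Sigma$, let
\begin{equation*}
    S_\sigma g(x,a) := \beta\, \EE_{x,a} \{ r(x', \sigma(x')) + g(x', \sigma(x')) \}.
\end{equation*}
Let $F$ denote either $S$ or $S_\sigma$. By Assumption~\ref{a:w}, $F$ maps the
class of functions $g \colon \DD \to [-\infty,\infty)$ with $g/\kappa$ bounded
above into itself. On this class $F$ is monotone and $S_\sigma g \leq Sg$. Since
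$\kappa(x')$ does not depend on the action chosen at $x'$, we have
$F(h + c\kappa)(x,a) = Fh(x,a) + \beta c\, \EE_{x,a} \kappa(x')$. Hence, for
every constant $c \geq 0$,
\begin{equation}
\label{eq:key}
    g \leq h + c\, \kappa
    \quad \Longrightarrow \quad
    Fg \leq Fh + \lambda c\, \kappa.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{The fixed point.}
For $g \in \hH$ we have $Sg \geq \beta(\inf \ell + \inf g)$. As $Sg/\kappa$ is
bounded above and $\kappa \geq 1$, it follows that $S\hH \subset \hH$. Taking
$c = \|g - h\|_\kappa$ in \eqref{eq:key}, and then exchanging $g$ and $h$, shows
that $S$ is a contraction of modulus $\lambda$ on $\hH$.

Let $m := \beta \inf \ell / (1-\beta)$, so that $\beta(\inf \ell + m) = m$. By the
lower bound just noted, $S$ maps $\{g \in \hH : g \geq m\}$ into itself. This
set is nonempty and closed in the Banach space of all functions with
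$\|g\|_\kappa < \infty$, so it contains a fixed point $g^*$ by Banach's theorem.
Contractivity on $\hH$ now gives
\begin{equation*}
    \|S^k g - g^*\|_\kappa \leq \lambda^k \|g - g^*\|_\kappa
    \qquad \text{for all } g \in \hH.
\end{equation*}
Thus $g^*$ is the only fixed point in $\hH$, and it lies in every nonempty closed
subset of $\hH$ that $S$ maps into itself. Limits preserve measurability, so
$\gG$ is closed in $\hH$. Hence $\GG$ is such a subset and, under \eqref{eq:m},
so is $\gG$. This proves both versions of (1)--(3), and the assertion
$g^* \in \GG$ in (4).

\emph{Optimality.}
Fix $\sigma \in \Sigma$ and let
$v_k(x) := r(x,\sigma(x)) + (S_\sigma^k 0)(x,\sigma(x))$. By the definition of
$S_\sigma$,
\begin{equation*}
    v_0(x) = r(x,\sigma(x)),
    \qquad
    v_{k+1}(x) = r(x,\sigma(x)) + \beta\, \EE_{x,\sigma(x)} v_k(x').
\end{equation*}
By the Markov property, the partial sums of the series in \eqref{eq:v} obey the
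same recursion. (The integrands are measurable with integrable positive parts,
so their expectations may be added and iterated.) Hence $v_k \to v_\sigma$
pointwise. Monotonicity and $S_\sigma \leq S$ give $S_\sigma^k 0 \leq S^k 0$, and
$S^k 0 \to g^*$. Therefore
\begin{equation}
\label{eq:chain}
    v_\sigma(x)
    \;\leq\; r(x,\sigma(x)) + g^*(x,\sigma(x))
    \;\leq\; \sup_{a \in \Gamma(x)} \{ r(x,a) + g^*(x,a) \} =: \bar v(x).
\end{equation}

Suppose that $\sigma$ is $g^*$-greedy. Then the second inequality is an
equality at every $x$, so $S_\sigma g^* = Sg^* = g^*$. Applying \eqref{eq:key}
$k$ times with $F = S_\sigma$ to the pair $0$, $g^*$, in both orders, gives
\begin{equation*}
    |S_\sigma^k 0 - g^*| \leq \lambda^k \|g^*\|_\kappa\, \kappa.
\end{equation*}
So the first inequality in \eqref{eq:chain} is an equality as well, and
$v_\sigma = \bar v$. Conversely, $v_\sigma = \bar v$ forces equality in the second
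inequality, which says that $\sigma$ is $g^*$-greedy.

We have shown that $v_\sigma \leq \bar v$ for every $\sigma$, with
$v_\sigma = \bar v$ exactly when $\sigma$ is $g^*$-greedy. Such a policy exists
because $g^* \in \GG$. Hence $v^* = \bar v$, the supremum in \eqref{eq:chain} is
attained, and (b) and (c) hold. Finally,
$g^*(x,a) = Sg^*(x,a) = \beta\, \EE_{x,a} v^*(x')$, which completes~(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem[Bertsekas(2017)]{bertsekas}
Bertsekas, D.~P. (2017): ``Regular policies in abstract dynamic programming,''
\emph{SIAM Journal on Optimization}, 27, 1694--1727. arXiv:1609.03115.

\bibitem[Bertsekas and Shreve(1978)]{bs}
Bertsekas, D.~P. and S.~E. Shreve (1978): \emph{Stochastic Optimal Control: The
Discrete Time Case}, Academic Press.

\bibitem[Blackwell(1965)]{blackwell}
Blackwell, D. (1965): ``Discounted dynamic programming,'' \emph{Annals of
Mathematical Statistics}, 36, 226--235.

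\bibitem[Boyd(1990)]{boyd}
Boyd, J.~H. (1990): ``Recursive utility and the Ramsey problem,'' \emph{Journal
of Economic Theory}, 50, 326--345.

\bibitem[Denardo(1967)]{denardo}
Denardo, E.~V. (1967): ``Contraction mappings in the theory underlying dynamic
programming,'' \emph{SIAM Review}, 9, 165--177.

\bibitem[Ma and Stachurski(2018)]{deconstructed}
Ma, Q. and J. Stachurski (2018): ``Dynamic programming deconstructed:
Transformations of the Bellman equation and computational efficiency,''
arXiv:1811.01940.

\bibitem[Ma and Stachurski(2019)]{ms}
Ma, Q. and J. Stachurski (2019): ``Dynamic optimal choice when rewards are
unbounded below,'' arXiv:1911.13025.

\bibitem[Ma, Stachurski and Toda(2022)]{mst}
Ma, Q., J. Stachurski and A.~A. Toda (2022): ``Unbounded dynamic programming via
the Q-transform,'' \emph{Journal of Mathematical Economics}, 100, 102652.
arXiv:2012.00219.

\bibitem[Peng, Stachurski and Yeh(2026)]{psy}
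Peng, C., J. Stachurski and C.-H. Yeh (2026): ``A general theory of dynamic
programming under long run discount conditions,'' arXiv:2612.38181.

\bibitem[Wessels(1977)]{wessels}
Wessels, J. (1977): ``Markov programming by successive approximations with
respect to weighted supremum norms,'' \emph{Journal of Mathematical Analysis and
Applications}, 58, 326--335.

\end{thebibliography}

\end{document}
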